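\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\cG{\mathcal G}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cC{\mathcal C}\def\cT{\mathcal T}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\1{\mathbf 1}
\def\ka{\kappa}\def\la{\lambda}\def\eps{\varepsilon}

\begin{document}
\title[Product form and deficiency zero]{Product-form stationary distributions in CRN: a converse to the deficiency zero theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reaction networks, mass-action kinetics, product-form stationary distributions, deficiency, autocatalysis}

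\begin{abstract}
We determine all weakly reversible stochastic mass-action reaction networks (CRN) whose stationary distributions have product form for every choice of rate constants. The number of species, the molecularity and the shape of the factors are unrestricted. These are exactly the networks that have deficiency zero after an explicit redirection of some of their reactions. For conservative networks without autocatalysis, the deficiency zero condition of Anderson, Craciun and Kurtz is therefore necessary as well as sufficient. We also solve the problem, without assuming weak reversibility, for mass-preserving networks with a strongly connected monomolecular part. This class contains the autocatalytic CRNs of Hoessly and Mazza.
\end{abstract}
\maketitle

\section{Introduction}
When molecules are few, a reaction network (CRN) is modeled by a continuous-time Markov chain on the molecular counts. Its long-time behavior is described by a stationary distribution, which can rarely be computed. Most of the known formulas are of product form, with one factor for each species. Since rate constants are seldom known, the most useful results are those that guarantee product form from the reaction graph alone.

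The basic result of this kind is due to Anderson, Craciun and Kurtz \cite{ACK}: a weakly reversible network of deficiency zero has a product-form stationary distribution with Poisson factors, whatever the rates. Cappelletti and Wiuf \cite{CW} showed that Poisson factors force complex balance. This leaves open which networks have product form with \emph{other} factors. Hoessly and Mazza \cite{HM} found autocatalytic examples of arbitrary deficiency. Further sufficient conditions come from non-mass-action kinetics \cite{AC}, from decomposition \cite{H} and from network translation \cite{Hong}. Pascual-Escudero and Hoessly \cite{PH} gave algebraic conditions on the rates for a class of conservative networks, used them to settle a number of small examples, and noted that no characterization of the networks with product form was known.

We give such a characterization for all weakly reversible networks, open or closed (Theorem \ref{main}). We call a species \emph{aligned} when the reactions that change it end on at most two lines of the lattice, in a way made precise in Definition \ref{aligned}. These reactions can be redirected so that they no longer change the species. A network has product form for all rates if and only if such a redirection leaves a network of deficiency zero. The factors are then Poisson weights or stationary laws of one-species networks. The criterion includes unexpected cases such as the cycle
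\[
0\to S_1+S_2\to 2S_1+S_2\to S_1\to 0
\]
of deficiency one. It also shows that, among conservative weakly reversible networks, autocatalysis is the only way to go beyond deficiency zero (Corollary \ref{converse}). In Theorem \ref{masspres} we drop weak reversibility and solve the same problem in the mass-preserving setting of \cite{HM}. We do not treat arbitrary non-weakly reversible networks, nor do we list the special rates at which a network violating the criterion has product form.

The difficulty is necessity, because the factors are arbitrary functions. We perturb a complex balanced system and then pass to the large volume scaling, which was applied to logarithms of stationary distributions in \cite{ACGW}. This yields two identities between rational functions, and their poles determine the reaction graph.

\section{Reaction networks}
A \textbf{reaction network} $\cG=(\cS,\cC,\cR)$ consists of species $S_1,\dots,S_n$, a finite set of complexes $\cC\subset\Z^n_{\ge0}$, and a set of reactions $r:\nu_r\to\nu'_r$ between complexes. We put $d_r=\nu'_r-\nu_r$ and $\cT=\operatorname{span}\{d_r\}$. The connected components of the directed graph $(\cC,\cR)$ are the \textbf{linkage classes}, and complexes in the same class are \textbf{linked}. If there are $\ell$ classes, the \textbf{deficiency} is $\delta=|\cC|-\ell-\dim\cT$.

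By a \textbf{cycle} we mean a simple directed cycle. The network is \textbf{weakly reversible} if every reaction lies on a cycle. It is \textbf{conservative} if $\cT^\perp$ contains a positive vector, and \textbf{mass-preserving} if $|\nu_r|=|\nu'_r|$ for all $r$, where $|\nu|=\sum_i\nu_i$. The number $|\nu_r|$ is the \textbf{molecularity} of $r$.

\subsection{Deterministic model}
A \textbf{circulation} is a vector $t\in\R^\cR$ such that
\begin{equation}\label{circ}
\sum_r t_r\big(\Theta(\nu'_r)-\Theta(\nu_r)\big)=0\quad\text{for every function }\Theta\text{ on }\cC.
\end{equation}
Positive circulations exist exactly when $\cG$ is weakly reversible. They then form an open subset of the space of circulations, and this space is spanned by the indicator vectors of cycles.

Given rate constants $\ka\in\R^\cR_{>0}$, a point $c\in\R^n_{>0}$ is \textbf{complex balanced} if $t_r=\ka_rc^{\nu_r}$ is a circulation. We use the theorem of Horn and Feinberg \cite{Horn,Fein}: \emph{a weakly reversible network of deficiency zero has a complex balanced point for every $\ka$.}

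\subsection{Stochastic model and product form}
Write $(x)_\nu=\prod_i x_i(x_i-1)\cdots(x_i-\nu_i+1)$. Under mass-action kinetics, reaction $r$ moves the state $x\in\Z^n_{\ge0}$ to $x+d_r$ at rate $\ka_r(x)_{\nu_r}$. The stationary master equation is
\begin{equation}\label{master}
\sum_r\ka_r(x-d_r)_{\nu_r}\,\pi(x-d_r)=\pi(x)\sum_r\ka_r(x)_{\nu_r},
\end{equation}
where $\pi=0$ outside $\Z^n_{\ge0}$.

\begin{definition}
The system $(\cG,\ka)$ has \textbf{product form} if there are functions $f_i:\Z_{\ge0}\to\R_{>0}$ such that $\pi(x)=\prod_if_i(x_i)$ solves \eqref{master} on $\Z^n_{\ge0}$.
\end{definition}

For all networks considered below, $\Z^n_{\ge0}$ is a disjoint union of closed irreducible components. The definition is thus met whenever the stationary distribution on each component is proportional to the same product, as in \cite{ACK,HM}. Our necessity proofs do not assume summability, and the products that we construct are summable on every component. For weakly reversible networks, non-explosion and positive recurrence on each component were recently proved in \cite{CC,PDZ}, so normalizing these products gives the unique stationary distributions.

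A weakly reversible network with one species always has a positive summable solution of \eqref{master}. Indeed, its largest reactant only reacts downwards, so the drift of $x$ is at most $-1$ for large $x$. Every component is positive recurrent by Foster's criterion \cite{MT}, and we may take a mixture of their stationary laws. If all jumps are $\pm s$, the components are birth-death chains and this solution satisfies detailed balance.

\section{Aligned species and reduced CRNs}
In this section and the next, $\cG$ is weakly reversible.

\subsection{Notations}
Let $\cR_i^+$ and $\cR_i^-$ be the sets of reactions with $d_{r,i}>0$ and $d_{r,i}<0$, and let $\cR_i=\cR_i^+\cup\cR_i^-$. An \textbf{$i$-line} is a set $L=\nu+\Z e_i$, and we write $z^L=\prod_{l\ne i}z_l^{\nu_l}$. When $i$ is fixed, we call the $i$-th coordinate of a point its \textbf{level}.

\subsection{The reduced network}
\begin{definition}\label{aligned}
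A species $S_i$ with $\cR_i\neq\emptyset$ is \textbf{aligned} if
\begin{enumerate}
\item the products of all reactions in $\cR_i^+$ lie on one $i$-line $L_i^+$, and the products of all reactions in $\cR_i^-$ lie on one $i$-line $L_i^-$;
\item $L_i^+=L_i^-$, or $|d_{r,i}|$ takes the same value $s_i$ for all $r\in\cR_i$.
\end{enumerate}
A set $I$ of aligned species, possibly empty, is \textbf{admissible} if no reaction changes two species of $I$.

Let $I$ be admissible. For $i\in I$ and $r\in\cR_i^\pm$, let $\bar\nu_r$ be the point of $L_i^\mp$ whose $i$-th coordinate is $\nu_{r,i}$. For all other reactions put $\bar\nu_r=\nu'_r$. The \textbf{reduced network} $\cG^I$ consists of the reactions $\nu_r\to\bar\nu_r$, with the same rate constants. Loops are deleted, and the rates of parallel reactions are added.
\end{definition}

\begin{lemma}\label{reduced}
Each $\bar\nu_r$ is a complex of $\cG$ linked to $\nu_r$, and $\cG^I$ is weakly reversible.
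\end{lemma}
\begin{proof}
Fix $i\in I$ and a cycle $C$. The cycle enters each level as often as it leaves it. If all its steps are $\pm s_i$, it also crosses each pair of levels $\{k,k+s_i\}$ equally often in both directions. In both cases of (2), the families $(\nu'_r)$ and $(\bar\nu_r)$, $r\in C\cap\cR_i$, therefore agree as multisets. This proves the first claim, and shows that every positive circulation of $\cG$ gives one of $\cG^I$.
\end{proof}

\subsection{Examples}
\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|l|}\hline
&Network $\cG$&$\delta$&$I$&$\cG^I$\\\hline
(A)&$0\rightleftarrows S_1,\quad 0\to S_2\to2S_1\to0$&1&$\{S_1\}$&$0\rightleftarrows S_2$\\
(B)&$(k+1)S_1\rightleftarrows kS_1+S_2,\quad 0\le k\le m$&$m$&$\{S_1\}$&no reactions\\
(C)&$0\to S_1+S_2\to2S_1+S_2\to S_1\to0$&1&$\{S_1\}$&$S_1\rightleftarrows S_1+S_2$\\
(D)&$S_1\rightleftarrows S_2,\quad 2S_1\rightleftarrows2S_2$&1&$\emptyset$&$\cG$\\\hline
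\end{tabular}
\smallskip
\caption{Some weakly reversible CRNs and their reductions.}
\end{table}
Examples (A), (B) and (C) reduce to deficiency zero, while (D) has no aligned species. The mechanism in (A) is the Poisson output property of queueing theory \cite{Kelly}. Example (B) is a birth-death chain like the two-species examples of \cite{HM}.

More than one aligned species may be needed. With four further species $T_1,\dots,T_4$, the cycle
\begin{multline*}
S_1+2S_2+T_1\to2S_1+2S_2+T_1\to2S_1+S_2+T_2\to2S_1+T_2\\
\to S_1+T_3\to T_3\to S_2+T_4\to2S_2+T_4\to S_1+2S_2+T_1
\end{multline*}
has deficiency two. For $I=\{S_1,S_2\}$ its reduction has eight complexes, three linkage classes and rank five, hence deficiency zero.

\section{Product-form stationary distributions for weakly reversible CRNs}
\subsection{The classification}
\begin{theorem}\label{main}
For a weakly reversible network $\cG$ the following are equivalent.
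\begin{enumerate}
\item[(a)] $(\cG,\ka)$ has product form for every $\ka\in\R_{>0}^\cR$.
\item[(b)] There is an admissible set $I$ such that $\cG^I$ has deficiency zero.
\end{enumerate}
If \textup{(b)} holds and $c$ is a complex balanced point of $(\cG^I,\ka)$, then \eqref{master} is solved by
\begin{equation}\label{formula}
\pi(x)=\prod_{i\in I}f_i(x_i)\prod_{l\notin I}\frac{c_l^{x_l}}{x_l!}.
\end{equation}
Here $f_i$ is any positive summable solution of the master equation for the one-species network with reactions $\nu_{r,i}S_i\to\nu'_{r,i}S_i$ and rates $\tilde\ka_r=\ka_r\prod_{l\ne i}c_l^{\nu_{r,l}}$, $r\in\cR_i$.
\end{theorem}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)} and of \eqref{formula}]
The point $c$ exists by Lemma \ref{reduced} and the Horn--Feinberg theorem. The $f_i$ exist because the one-species networks are weakly reversible. Put $t_r=\ka_rc^{\nu_r}$. Complex balance of $\cG^I$ gives
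\[
\sum_r\ka_r(x)_{\nu_r}=\sum_rt_r(x)_{\bar\nu_r}c^{-\bar\nu_r}.
\]
We must therefore show that the numbers
\[
B_r=\ka_r(x-d_r)_{\nu_r}\frac{\pi(x-d_r)}{\pi(x)}-t_r(x)_{\bar\nu_r}c^{-\bar\nu_r}
\]
add up to zero. If $r$ changes no species of $I$, then $B_r=0$.

Fix $i\in I$. Let $J_r(m)=\tilde\ka_r(m)_{\nu_{r,i}}f_i(m)$, and let $M_\pm=\prod_{l\ne i}(x_l)_{\nu_l}c_l^{-\nu_l}$ for any $\nu\in L_i^\pm$. A reaction $r\in\cR_i^\pm$ changes no other species of $I$, so
\[
f_i(x_i)B_r=M_\pm J_r(x_i-d_{r,i})-M_\mp J_r(x_i).
\]
If $L_i^+=L_i^-$, the sum over $\cR_i$ vanishes by the master equation for $f_i$. Otherwise, the coefficient of $M_\pm$ in this sum is the net flow of the one-species chain from $x_i\mp s_i$ to $x_i$. It vanishes by detailed balance.
\end{proof}

\begin{example}
Number the reactions of Example (C) from left to right. Then $c_2=\ka_4/\ka_2$, and for all rates
\[
\pi(x)\propto\frac{c_2^{x_2}}{x_1!\,x_2!}\prod_{m=0}^{x_1-1}\frac{\ka_1+\ka_4m}{\ka_4+\ka_3c_2m}.
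\]
\end{example}

In the rest of this section we assume (a) and prove (b).

\subsection{Two necessary identities}
Let $\1=(1,\dots,1)$ and consider the spaces of polynomials
\[
U=\operatorname{span}\{z^{\nu'_r}-z^{\nu_r}:r\in\cR\},\qquad U_0=\{u\in U:\nabla u(\1)=0\}.
\]
We have $\dim U=|\cC|-\ell$, and $u\mapsto\nabla u(\1)$ maps $U$ onto $\cT$. Hence $\dim U_0=\delta$.

Write $u^{[i]}(z_i)$ for the polynomial obtained from $u$ by setting $z_l=1$ for all $l\ne i$. Our candidate for the admissible set is
\begin{equation}\label{defI}
I=\{i:\ u^{[i]}\ne0\text{ for some }u\in U_0\}.
\end{equation}
Only reactions of $\cR_i$ contribute to $u^{[i]}$, so $\cR_i\ne\emptyset$ for $i\in I$. For a circulation $t$ put
\[
X_i=\sum_rt_rd_{r,i}z^{\nu'_r},\qquad X_{ij}=\sum_rt_rd_{r,i}d_{r,j}z^{\nu'_r}.
\]
Applying \eqref{circ} to $\Theta(\nu)=\nu_i$ and to $\Theta(\nu)=(a\cdot\nu)^2$, with $a\in\R^n$, gives
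\begin{equation}\label{posdef}
X_i(\1)=0,\qquad \sum_{i,j}a_ia_j\,\partial_jX_i(\1)=\tfrac12\sum_rt_r(a\cdot d_r)^2.
\end{equation}
Let $M$ be the largest coordinate of any complex. The following proposition is proved in the Appendix.

\begin{proposition}\label{response}
Let $t$ be a positive circulation and $u\in U$. There are formal power series $h_i\in\R[[z_i-1]]$, with $(h_i(1))_i\in\cT$ and with $h_i=0$ if $\cR_i=\emptyset$, such that
\begin{equation}\label{two}
\sum_ih_iX_i=u,\qquad\partial_i^{M+1}\partial_j^{M+1}\big(h_ih_jX_{ij}\big)=0\quad(i\ne j).
\end{equation}
\end{proposition}

\begin{lemma}\label{poles}
Let $t$ be a positive circulation. Every $u\in U_0$ satisfies
\begin{equation}\label{axis}
u=\sum_{i\in I}\frac{u^{[i]}}{X_i^{[i]}}\,X_i .
\end{equation}
Moreover, there are numbers $\zeta_i\in\mathbb C\setminus\{0\}$, $i\in I$, depending on $t$, such that
\begin{equation}\label{vanish}
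X_i=0\text{ on }\{z_i=\zeta_i\},\qquad X_{ij}=0\text{ on }\{z_i=\zeta_i,\ z_j=\zeta_j\}\quad(i\ne j).
\end{equation}
\end{lemma}
\begin{proof}
Let $a=(h_i(1))_i$, and differentiate the first identity of \eqref{two} at $\1$ in the direction $a$. By \eqref{posdef} we get $a\in\cT^\perp$, hence $a=0$. Setting $z_l=1$ for $l\ne i$ now gives $h_iX_i^{[i]}=u^{[i]}$. By \eqref{posdef}, $X_i^{[i]}\ne0$ when $\cR_i\ne\emptyset$. This proves \eqref{axis}.

Choose $u\in U_0$ with $u^{[i]}\ne0$ for all $i\in I$. Let $m_-$ and $m_+$ be the lowest and highest levels in the reactions of $\cR_i$. By weak reversibility both levels are entered, the first only from above and the second only from below. So $z_i^{m_-}$ and $z_i^{m_+}$ both occur in $X_i^{[i]}$. All exponents of $u^{[i]}$ lie in $[m_-,m_+]$, so the rational function $h_i$ is finite at $0$ and at $\infty$. It is nonzero and vanishes at $1$, so it has a pole $\zeta_i\in\mathbb C\setminus\{0\}$.

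Since $h_iX_i=u-\sum_{j\ne i}h_jX_j$ is polynomial in $z_i$, the first claim of \eqref{vanish} follows. If the second failed, then for some values of the other variables $h_ih_jX_{ij}$ would have a nonzero Laurent term with negative powers of both $z_i-\zeta_i$ and $z_j-\zeta_j$. Such a term survives differentiation, contradicting \eqref{two}.
\end{proof}

\subsection{The species of $I$ are aligned}
Suppose that $S_i$ is aligned and $L_i^+\ne L_i^-$. Let $K_i$ be the set of $k$ such that some reaction leads from level $k$ to level $k+s_i$. Let $\tau_k$ be the total $t$-weight of these reactions. It equals the total weight of the reactions from $k+s_i$ to $k$. Thus
\begin{equation}\label{qi}
X_i=s_i\,q_i(z_i)\big(z_i^{s_i}z^{L_i^+}-z^{L_i^-}\big),\qquad q_i(z_i)=\sum_{k\in K_i}\tau_kz_i^k .
\end{equation}

\begin{lemma}\label{alignment}
Every $i\in I$ is aligned. If $L_i^+\ne L_i^-$, then no $i$-line contains three linked complexes, $q_i(\zeta_i)=0$, and $|K_i|\ge2$.
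\end{lemma}
\begin{proof}
If the products of $\cR_i$ lie on one $i$-line there is nothing to prove, so assume that they do not. Write $X^C$ for $X_i$ when $t$ is the indicator of a cycle $C$. The reactions of a cycle have distinct products, so the terms of $X^C$ correspond bijectively to $C\cap\cR_i$. For a polynomial $F$ we write $F=\sum_LF_L(z_i)z^L$, summing over $i$-lines.

Suppose that $u\in U_0\setminus\{0\}$ vanishes on $\{z_i=1\}$. Then $u^{[j]}=0$ for $j\ne i$, and \eqref{axis} gives $u^{[i]}\ne0$ and $u^{[i]}X_i=X_i^{[i]}u$. This identity is linear in $t$, so
\begin{equation}\label{prop}
X^C=\frac{(X^C)^{[i]}}{u^{[i]}}\,u\qquad\text{for every cycle }C.
\end{equation}

Call two linked complexes $\nu$ and $\nu+ge_i$, $g\ge1$, a \emph{pair}, and attach to it the polynomial $z^\nu(z_i^g-1)/g\in U$. This polynomial vanishes on $\{z_i=1\}$ and has gradient $e_i$ at $\1$. So \eqref{prop} applies to the difference of the polynomials of two distinct pairs. If both pairs were on the same line, all products of $\cR_i$ would be on that line. Hence each line contains at most one pair, and in particular no three linked complexes.

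\smallskip
\emph{Step 1: $U$ contains a polynomial $(z_i^g-1)(z^p-z^{p'})$ with $g\ge1$ and with $p,p'$ on different lines.}

Assume first that there are two pairs, with gaps $g,g'$, on lines $L\ne L'$. Let $u$ be the difference of their polynomials, and let $C$ meet $\cR_i$. By \eqref{prop}, $X^C=\varphi(z_i)u$ with $\varphi$ rational. The function $\varphi$ has a pole at $1$, since $(X^C)^{[i]}$ has a simple zero there by \eqref{posdef}, while $u^{[i]}$ has a multiple zero. Therefore $X^C_L(1)\ne0$. Now $X^C_L$ either has one term or is supported on the pair of $L$, so it vanishes at no $g$-th root of unity. The nonzero poles of $\varphi=X^C_L/u_L$ are thus exactly the $g$-th roots of unity. The same holds for $g'$. Hence $g=g'$, and $gu$ has the required form.

Assume now that there is at most one pair. Regard the $(X_i)_L$ as polynomials in $z_i$ and in coordinates on the space of circulations. By \eqref{vanish} they have a common nonzero root for all $t$ in an open set. So they have a common irreducible factor $P(z_i,t)$ of positive degree in $z_i$ that is not a multiple of $z_i$. Otherwise B\'ezout's identity over $\R(t)$ would put a nonzero polynomial $N(t)z_i^m$ in the ideal that they generate.

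If $P$ did not depend on $t$, every nonzero $X^C_L$ would have at least two terms, and there would be pairs on two lines. As $X_i$ is linear in $t$, it follows that $X_i=P(z_i,t)Y(z)$, where $P$ is linear in $t$ and $Y$ involves at least two lines. Each nonzero $X^C=P(z_i,C)Y$ has a single term on one of these lines, so $P(z_i,C)$ is a monomial. These monomials do not all have the same degree, since cycles span the circulations and $P$ is not of the form $N(t)z_i^m$. Hence there are cycles $C,C'$ such that $X^C\ne0$ and $X^{C'}$ is a nonzero constant multiple of $z_i^gX^C$, with $g\ge1$. Take exponents $p,p'$ of $X^C$ on different lines. They are linked, and so are $p+ge_i$ and $p'+ge_i$. This completes Step 1.

\smallskip
\emph{Step 2: all steps have the same size.}

The polynomial of Step 1 lies in $U_0$ and vanishes on $\{z_i=1\}$, so \eqref{prop} applies to it. In particular $p_i\ne p'_i$, say $s=p_i-p'_i>0$. Let $L^+$ and $L^-$ be the lines through $p$ and $p'$. For every cycle $C$,
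\[
X^C=\sum_{k\in K}\beta_k\big(z_i^{k+s}z^{L^+}-z_i^kz^{L^-}\big),\qquad\beta_k\ne0,\quad|K|\le2 .
\]
Thus $C\cap\cR_i$ consists, for each $k\in K$, of a reaction from level $k+s-\beta_k$ to level $k+s$ ending on $L^+$, and a reaction from level $k+\beta_k$ to level $k$ ending on $L^-$.

The departure levels and the arrival levels of a cycle form the same multiset. For $k=\min K$ the two departure levels have sum $2k+s$, and the only two arrival levels with this sum are $k$ and $k+s$. Since $\beta_k\ne0$, we get $\beta_k=s$. Removing these levels gives the same conclusion for the other element of $K$, if there is one. So $S_i$ is aligned.

Finally, \eqref{vanish} and \eqref{qi} give $q_i(\zeta_i)=0$. Hence $q_i$ is not a monomial, that is, $|K_i|\ge2$.
\end{proof}

\subsection{The set $I$ is admissible}
Fix distinct $i,j\in I$ and write $z=z_i$, $w=z_j$. Let $b_\pm$ be the $j$-th coordinate of the line $L_i^\pm$, and let $a_\pm$ be the $i$-th coordinate of $L_j^\pm$. For a positive circulation $t$ put
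\[
Z_i(z)=\sum_{r\in\cR_i^+}t_r\big(z^{\nu'_{r,i}}-z^{\nu_{r,i}}\big),
\]
and define $Z_j(w)$ likewise. Then $Z_i'(1)>0$, and by \eqref{circ} the same sum over $\cR_i^-$ equals $-Z_i$. If $L_i^+\ne L_i^-$, then $Z_i=(z^{s_i}-1)q_i$. Apply \eqref{circ} to $\Theta(\nu)=z^{\nu_i}w^{\nu_j}$, using
\[
A'B'-AB=(A'-A)B'+A'(B'-B)-(A'-A)(B'-B).
\]
This gives
\begin{multline}\label{wind}
\sum_{r\in\cR_i\cap\cR_j}t_r\big(z^{\nu'_{r,i}}-z^{\nu_{r,i}}\big)\big(w^{\nu'_{r,j}}-w^{\nu_{r,j}}\big)\\
=Z_i(z)\big(w^{b_+}-w^{b_-}\big)+Z_j(w)\big(z^{a_+}-z^{a_-}\big).
\end{multline}

\begin{lemma}\label{admissible}
$\cR_i\cap\cR_j=\emptyset$.
\end{lemma}
\begin{proof}
Up to exchanging $i$ and $j$ there are three cases.

\smallskip
\emph{Case 1: $a_+=a_-$ and $b_+=b_-$.} Then $X_{ij}$ is $z^{a_+}w^{b_+}$ times a polynomial in the other variables. By \eqref{vanish}, $X_{ij}=0$ for every positive circulation, hence for every cycle. Terms do not cancel along a cycle, so $\cR_i\cap\cR_j$ is empty.

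\smallskip
\emph{Case 2: $a_+=a_-=a$ and $b_+\ne b_-$.} We show that this case does not occur. Levels refer to coordinate $i$, and $s=s_i$. All reactions of $\cR_j$ end at level $a$. So \eqref{wind} gives $K_i\subset\{a-s,a\}$, and equality holds since $|K_i|\ge2$.

Call the reactions of $\cR_i\cup\cR_j$ \emph{marked}, and let $P_\pm$ be the point of $L_i^\pm$ at level $a$. A marked reaction ending at level $a\pm s$ comes from level $a$ and is not in $\cR_j$. Its reactant and its product both have $j$-th coordinate $b_\pm$. A marked reaction starting at level $a\pm s$ ends at $P_\mp$. On any cycle, the marked reaction before it ends at level $a\pm s$, so it changes the $j$-th coordinate from $b_\pm$ to $b_\mp$. These reactions make up $\cR_i\cap\cR_j$, and
\[
X_{ij}=s(b_+-b_-)\Big(\tau_{a-s}\prod_lz_l^{P_{+,l}}+\tau_a\prod_lz_l^{P_{-,l}}\Big).
\]
By \eqref{vanish}, $P_+$ and $P_-$ differ only in coordinate $j$, and
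\begin{equation}\label{minus}
\zeta_j^{\,b_+-b_-}=-\tau_a/\tau_{a-s}.
\end{equation}
One of $P_+,P_-$ lies on $L_j^+$ and the other on $L_j^-$, so these two lines coincide.

Take a reaction from level $a$ to level $a\pm s$, and a cycle through it. The preceding marked reaction ends at level $a$, so it belongs to $\cR_j$. Its product has $j$-th coordinate $b_\pm$ and hence equals $P_\pm$. We obtain a path from $P_\pm$ to $P_\mp$ whose only marked reactions go from level $a$ to $a\pm s$ and back.

Joining the two paths gives a nonnegative circulation $t^0$ for which $\tau_{a-s}=\tau_a=1$ and $X_j^{[j]}=(b_+-b_-)(w^{b_+}-w^{b_-})$. Let $t\to t^0$ through positive circulations. By \eqref{minus}, $\zeta_j$ has a limit point $\zeta$ with $\zeta^{b_+-b_-}=-1$. But $X_j^{[j]}(\zeta_j)=0$ gives $\zeta^{b_+-b_-}=1$, a contradiction.

\smallskip
\emph{Case 3: $a_+\ne a_-$ and $b_+\ne b_-$.} A cycle meeting $\cR_i$ visits both $L_i^+$ and $L_i^-$, so it meets $\cR_j$. It then contains complexes with $i$-th coordinates $a_+$ and $a_-$. Hence all its levels are congruent to $a_+$ modulo $s_i$. The same holds with $i$ and $j$ exchanged. After shifting exponents and using $z^{s_i},w^{s_j}$ as variables, we may assume that $s_i=s_j=1$.

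Let $A$ be the set of integers $k$ such that $[k,k+1]$ lies between $a_+$ and $a_-$, and define $B$ from $b_\pm$ in the same way. Every cycle meeting $\cR_i$ crosses $\{k,k+1\}$ for all $k\in A$. So $A\subset K_i$, and all these cycles share a complex. By Lemma \ref{alignment}, $K_i$ then consists of two consecutive integers, and $\zeta_i<0$ because it is a nonzero root of $q_i$. Likewise $B\subset K_j$, $|K_j|=2$ and $\zeta_j<0$.

Let $t_{\alpha\beta}$ be the total weight of $\cR_i^\alpha\cap\cR_j^\beta$, for $\alpha,\beta\in\{+,-\}$. These reactions end at $(i,j)$-coordinates $(a_\beta,b_\alpha)$. Dividing \eqref{wind} by $(z-1)(w-1)$ gives
\begin{multline}\label{cells}
t_{++}z^{a_+-1}w^{b_+-1}+t_{--}z^{a_-}w^{b_-}-t_{+-}z^{a_--1}w^{b_+}-t_{-+}z^{a_+}w^{b_--1}\\
=q_i(z)\frac{w^{b_+}-w^{b_-}}{w-1}+q_j(w)\frac{z^{a_+}-z^{a_-}}{z-1}.
\end{multline}
If $a_+-a_-$ and $b_+-b_-$ had the same sign, the right side would have at least three terms of one sign, which is impossible. Exchanging $i$ and $j$ if necessary, we have $a_+<a_-$ and $b_+>b_-$.

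The four exponents on the left of \eqref{cells} are now distinct and lie outside $A\times B$. So the positive terms have exponent set $(K_i\setminus A)\times B$, and the negative terms have exponent set $A\times(K_j\setminus B)$. The two possible positive terms have different powers of $z$. Hence $K_i\ne A$ implies $|B|=1$, and so $K_j\ne B$. Symmetrically, $K_j\ne B$ implies $|A|=1$ and $K_i\ne A$.

If $\cR_i\cap\cR_j\neq\emptyset$, it follows that $|A|=|B|=1$, that exactly one of $t_{++},t_{--}$ is nonzero, and that exactly one of $t_{+-},t_{-+}$ is nonzero. With the other variables set to $1$, $X_{ij}$ is a monomial times
\[
t_{++}w+t_{--}z-t_{+-}zw-t_{-+}.
\]
This is strictly negative at $(\zeta_i,\zeta_j)$, contradicting \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}]
The set $I$ of \eqref{defI} is admissible by Lemmas \ref{alignment} and \ref{admissible}. Let $u\in\operatorname{span}\{z^{\bar\nu_r}-z^{\nu_r}\}$ satisfy $\nabla u(\1)=0$. To prove that $\cG^I$ has deficiency zero we must show that $u=0$. By Lemma \ref{reduced}, $u\in U_0$. By \eqref{axis} it suffices to show that $u^{[i]}=0$ for each $i\in I$.

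The reaction $\nu_r\to\bar\nu_r$ can change coordinate $i$ only if $r\in\cR_j$ for some $j\in I\setminus\{i\}$. It then moves this coordinate from $a_\pm$ to $a_\mp$. The left side of \eqref{wind} is zero and $Z_j\ne0$, so $z_i^{a_+}-z_i^{a_-}$ is a constant multiple of $Z_i$. Hence $u^{[i]}$ is a constant multiple of $Z_i$. Its derivative vanishes at $1$ while $Z_i'(1)>0$, so $u^{[i]}=0$.
\end{proof}

\section{Application: the role of autocatalysis}
\subsection{When deficiency zero is necessary}
For finite components, product form is an algebraic condition on the rates. The next lemma is a version of the approach of \cite{PH}.

\begin{lemma}\label{algebraic}
Suppose that $\Z^n_{\ge0}$ is a union of finite closed irreducible components, and let $\pi_\ka$ be the solution of \eqref{master} with mass one on each. Let $\mathcal A$ be the space of functions $\sum_ig_i(x_i)+\gamma(x)$ with $\gamma$ constant on components. Then $\mathcal A$ is closed under pointwise limits, and $(\cG,\ka)$ has product form if and only if $\log\pi_\ka\in\mathcal A$. This holds either for all $\ka$ or only on a proper algebraic subset.
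\end{lemma}
\begin{proof}
The equivalence follows from uniqueness on each component. A linear system in which every equation involves finitely many unknowns is solvable if and only if it is consistent. So $\phi\in\mathcal A$ if and only if $\sum_xm(x)\phi(x)=0$ for every finitely supported integer function $m$ that annihilates $\mathcal A$. This shows that $\mathcal A$ is closed. For $\phi=\log\pi_\ka$ the conditions read $\prod_x\pi_\ka(x)^{m(x)}=1$, and each $\pi_\ka(x)$ is rational in $\ka$.
\end{proof}

We say that $\cG$ has \textbf{no autocatalysis} if no species occurs on both sides of a reaction with different positive coefficients. Catalysts are allowed.

\begin{corollary}\label{converse}
Let $\cG$ be weakly reversible. Assume that
\begin{enumerate}
\item $\cG$ is conservative and has no autocatalysis, or
\item all complexes lie in $\{0,1\}^n$.
\end{enumerate}
Then $\cG$ has product form for all rates if and only if $\delta=0$. In case \textup{(1)}, if $\delta>0$, product form fails for almost all rates.
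\end{corollary}
\begin{proof}
Assume product form for all rates. By \eqref{axis} it suffices to show that the set \eqref{defI} is empty. In case (2), each $u^{[i]}$ with $u\in U_0$ is affine and has a double zero, so it vanishes. In case (1), let $i\in I$. If $L_i^+=L_i^-$, this line contains two linked complexes. Then $e_i\in\cT$, so $\cG$ is not conservative. Otherwise $K_i$ contains some $k>0$ by Lemma \ref{alignment}, which gives an autocatalytic reaction. The last claim follows from Lemma \ref{algebraic}.
\end{proof}

\subsection{Mass-preserving CRNs}
We now drop weak reversibility. Let $\cG$ be mass-preserving with $n\ge2$, and assume that its monomolecular reactions $S_i\to S_j$, with rates $\alpha_{ij}$, form a strongly connected graph on $\cS$. Equivalently, the irreducible components are the sets $\{|x|=N\}$. All autocatalytic CRNs of \cite{HM} are of this kind. We say that $S_i$ has the \textbf{single exit} $e(i)$ if $S_i\to S_{e(i)}$ is the only monomolecular reaction leaving $S_i$.

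\begin{theorem}\label{masspres}
Such a network has product form for all rates if and only if the following hold.
\begin{enumerate}
\item Every reaction of molecularity at least two has one of the forms
\begin{align*}
(\mathrm A_i)&\qquad kS_i+S_{e(i)}\to(k+1)S_i,\\
(\mathrm D_i)&\qquad(k+1)S_i\to kS_i+S_{e(i)},
\end{align*}
where $k\ge1$ and $S_i$ has a single exit.
\item If there is a reaction $(\mathrm A_i)$, then there is no reaction $(\mathrm D_{e(i)})$ and, when $n\ge3$, no reaction $(\mathrm A_{e(i)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
In terms of the formal series $F_i=\sum_mf_i(m)z_i^m$, product form means
\begin{equation}\label{gf}
\sum_r\ka_r(z^{\nu'_r}-z^{\nu_r})\,\partial^{\nu_r}\prod_iF_i=0 .
\end{equation}
Put $u_i=F_i'/F_i$ and $\ell_i=\sum_j\alpha_{ij}(z_j-z_i)$. Let $\la$ be the stationary law of one molecule, so that $\sum_i\la_i\ell_i=0$. When (1) holds, let $J$ be the set of $i$ for which some $(\mathrm A_i)$ or $(\mathrm D_i)$ occurs, and denote the rates of these reactions by $\mathsf a_{ik}$ and $\mathsf d_{ik}$. Then \eqref{gf} becomes
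\begin{equation}\label{gf2}
\sum_{i\notin J}\ell_iu_i+\sum_{i\in J}(z_{e(i)}-z_i)\big(D_i-A_iu_{e(i)}\big)=0,
\end{equation}
where
\[
A_i=\sum_k\mathsf a_{ik}z_i^k\frac{F_i^{(k)}}{F_i},\qquad D_i=\alpha_{ie(i)}u_i+\sum_k\mathsf d_{ik}z_i^k\frac{F_i^{(k+1)}}{F_i}.
\]

\emph{Sufficiency.} Suppose that $n=2$ and both $(\mathrm A_1)$ and $(\mathrm A_2)$ occur. Then there are no reactions $(\mathrm D_i)$, and $S_j$ turns into $S_i$ at rate $x_j\beta_i(x_i)$ with $\beta_i>0$. As in \cite{HM}, detailed balance holds for $f_i(m+1)=f_i(m)\beta_i(m)/(m+1)$.

In all other cases, $A_i\ne0$ implies $e(i)\notin J$. Take $F_i=e^{\la_iz_i}$ for $i\notin J$. For $i\in J$ define $f_i$ by $f_i(0)=1$ and
\[
\frac{f_i(m+1)}{f_i(m)}=\frac{\alpha_{ie(i)}\la_i+\la_{e(i)}\sum_k\mathsf a_{ik}(m)_k}{(m+1)\big(\alpha_{ie(i)}+\sum_k\mathsf d_{ik}(m)_k\big)} .
\]
Then $D_i-A_iu_{e(i)}=\alpha_{ie(i)}\la_i$, and \eqref{gf2} reduces to $\sum_i\la_i\ell_i=0$.

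\smallskip
\emph{Necessity of \textup{(1)}.} The components do not change when reactions of higher molecularity are deleted. Letting their rates tend to zero in Lemma \ref{algebraic} shows that product form for all rates is preserved under such deletions.

Keep one reaction $\nu\to\nu'$ of molecularity $m\ge2$, with rate $\eps$. The derivative of $\log\pi_\ka$ at $\eps=0$ lies in $\mathcal A$; write it as $\sum_ig_i(x_i)+\gamma(x)$. Differentiate \eqref{master} at $\eps=0$, rescaling the unperturbed solution to $\la^x/x!$ on each component. The term $\gamma$ drops out. The generating function of $\sum_ig_i(x_i)\la^x/x!$ has the form $e^{\la\cdot z}\sum_i\hat g_i(z_i)$, and we obtain
\[
\sum_i\ell_i\,\hat g_i'(z_i)=\la^\nu(z^\nu-z^{\nu'}).
\]
In degree $m$ this reads $\sum_i\theta_iz_i^{m-1}\ell_i=z^\nu-z^{\nu'}$ with constants $\theta_i$. Each $\theta_i\ne0$ contributes a term $z_i^m$ that cannot cancel, so one or two of the $\theta_i$ are nonzero. If there is one, then $S_i$ has a single exit and the reaction is $(\mathrm A_i)$ or $(\mathrm D_i)$. If there are two, all mixed terms must cancel. Then $m=2$, and the two species are each other's single exit. So $n=2$, and the reaction is, say, $2S_1\to2S_2$.

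In this last case \eqref{gf}, divided by $(z_2-z_1)F_1F_2$, becomes
\[
\alpha_{12}u_1-\alpha_{21}u_2+\eps(z_1+z_2)(u_1'+u_1^2)=0 .
\]
Applying $\partial_1\partial_2$ shows that $u_1'+u_1^2=F_1''/F_1$ is a constant, which is positive. The equation then makes $u_1$ affine with nonzero slope. So $u_1'+u_1^2$ is not constant, a contradiction.

\smallskip
\emph{Necessity of \textup{(2)}.} Suppose that (2) fails, and put $j=e(i)$. Among the reactions of higher molecularity keep only one $(\mathrm A_i)$ and one forbidden $(\mathrm A_j)$ or $(\mathrm D_j)$. Note that $A_i$ is nonzero and vanishes at $0$.

If $n=2$, then \eqref{gf2} says that $D_i-A_iu_j=D_j$. Applying $\partial_i\partial_j$ shows that $u_j$ is constant, and then so is $D_j$. This is false when $F_j$ is an exponential.

If $n\ge3$, then $l=e(j)\ne i$ by strong connectivity. For $h\notin\{i,j\}$, setting all variables except $z_h$ to zero in \eqref{gf2} shows that $u_h$ is constant. Hence
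\[
(z_j-z_i)(D_i-A_iu_j)+(z_l-z_j)(D_j-A_ju_l)
\]
is a linear form. The coefficient of $z_l$ shows that $D_j-A_ju_l$ is constant. Then $D_i-A_iu_j$ is constant, and therefore $u_j$ is constant. But for exponential $F_j$, the series $D_j-A_ju_l$ has a nonzero term $z_j^k$ with $k\ge1$, a contradiction.
\end{proof}

\appendix
\section{Technical results on perturbations of complex balance}
We prove Proposition \ref{response}. Write $u=\sum_rt_r\sigma_r(z^{\nu'_r}-z^{\nu_r})$ with $\sigma_r\in\R$. For $V\ge1$ and small $\eps>0$ consider the rates
\[
\ka_r=t_r(1+\eps\sigma_r)V^{-|\nu_r|}.
\]
Let $p$ be the law of $n$ independent Poisson variables of mean $V$, extended by zero to $\Z^n$, and let $\E$ be its expectation. By (a), equation \eqref{master} has a solution $\pi=pe^g$ with $g(x)=\sum_ig_i(x_i)$. Put
\[
G_{r,i}(m)=g_i(m+\nu_{r,i})-g_i(m+\nu'_{r,i}),\qquad G_r(\xi)=\sum_iG_{r,i}(\xi_i).
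\]
By \eqref{circ}, $\sum_rt_rG_{r,i}=0$ for each $i$. The master equation divided by $e^{g(x)}$ is
\begin{equation}\label{M}
\sum_rt_r(1+\eps\sigma_r)\,p(x-\nu'_r)\,e^{G_r(x-\nu'_r)}=\sum_rt_r(1+\eps\sigma_r)\,p(x-\nu_r),
\end{equation}
where terms with $x\not\ge\nu'_r$ are absent on the left. We first let $\eps\to0$ with $V$ fixed, and then let $V\to\infty$.

\smallskip
\emph{Step 1: an entropy identity.} All terms of \eqref{M} are nonnegative, so summing over $x$ gives
\[
\E\sum_rt_r(1+\eps\sigma_r)(e^{G_r}-1)=0.
\]
Subtract $\sum_rt_rG_r=0$ inside the expectation. With $\tilde G_r=G_r+\log(1+\eps\sigma_r)$, we obtain
\begin{equation}\label{entropy}
\sum_rt_r\,\E\big[e^{\tilde G_r}-1-\tilde G_r\big]=\sum_rt_r\big(\eps\sigma_r-\log(1+\eps\sigma_r)\big).
\end{equation}
The integrands are nonnegative and the right side is $O(\eps^2)$. Hence $G_r(\xi)=O(\eps)$ for each fixed $\xi$.

\smallskip
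\emph{Step 2: the limit $\eps\to0$.} Let $\Delta$ be the forward difference operator. Then $G_{r,i}=Q_{r,i}(\Delta)\Delta g_i$, where
\[
Q_{r,i}(y)=\frac{(1+y)^{\nu_{r,i}}-(1+y)^{\nu'_{r,i}}}{y},\qquad Q_{r,i}(0)=-d_{r,i}.
\]
If $\cR_i\ne\emptyset$, fix $\rho\in\cR_i$ and put $H_i=-G_{\rho,i}/d_{\rho,i}$. Otherwise $G_{r,i}=0$ for all $r$, and we put $H_i=0$. The identity $Q_{\rho,i}(\Delta)G_{r,i}=Q_{r,i}(\Delta)G_{\rho,i}$ gives
\begin{equation}\label{compat}
G_{r,i}=-d_{r,i}H_i+\sum_{j=1}^M\sum_{r'}b_{r,r',i,j}\,\Delta^jG_{r',i},
\end{equation}
with constants $b$ that depend only on the network.

By Step 1, $\Delta G_{r,i}(m)=G_r((m+1)e_i)-G_r(me_i)=O(\eps)$. Summing \eqref{compat} over $i$ at the origin shows that $d_r\cdot H(0)=O(\eps)$ for all $r$.

Adding $a\cdot x$ to $g$, with $a\in\cT^\perp$, leaves every $G_r$ unchanged. It subtracts $d_{r,i}a_i$ from $G_{r,i}$, and adds $a_i$ to $H_i$ when $\cR_i\ne\emptyset$. We may therefore assume that $H(0)\in\cT$. Then $H(0)=O(\eps)$, and $G_{r,i}(m)=O(\eps)$ for all $r,i,m$.

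Along a subsequence, $G_{r,i}/\eps\to\Gamma_{r,i}$ pointwise. Put $\Gamma_r(\xi)=\sum_i\Gamma_{r,i}(\xi_i)$. Fatou's lemma in \eqref{entropy} gives
\[
\sum_rt_r\E(\Gamma_r+\sigma_r)^2\le\sum_rt_r\sigma_r^2 .
\]
By independence, $\E\Gamma_r$ and $\operatorname{Var}\Gamma_{r,i}$ are bounded uniformly in $V$.

\smallskip
\emph{Step 3: generating functions.} Define the entire functions
\[
w_{r,i}(z_i)=e^{-Vz_i}\sum_m\Gamma_{r,i}(m)\frac{(Vz_i)^m}{m!},
\]
and let $h_i^V$ be the same transform of $\lim H_i/\eps$. This transform turns $\Delta$ into $V^{-1}\partial$, so \eqref{compat} gives
\begin{equation}\label{compat2}
w_{r,i}=-d_{r,i}h^V_i+\sum_{j=1}^M\sum_{r'}b_{r,r',i,j}V^{-j}w_{r',i}^{(j)} .
\end{equation}
Take the terms of order $\eps$ in \eqref{M}, multiply by $z^x$ and sum over $x$. Since $\sum_rt_rw_{r,i}=0$, the result can be written as
\begin{equation}\label{first}
\sum_rt_r(z^{\nu'_r}-1)\sum_iw_{r,i}(z_i)=-u(z).
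\end{equation}

Next let $i\ne j$. Divide \eqref{M} by $p(x)$, using $p(x-\nu)/p(x)=(x)_\nu V^{-|\nu|}$, and apply $\Delta_i^{M+1}\Delta_j^{M+1}$. This operator kills every function that is a polynomial of degree at most $M$ in $x_i$ or in $x_j$. So the right side disappears, and on the left we may replace $e^{G_{r,i}}e^{G_{r,j}}$ by $(e^{G_{r,i}}-1)(e^{G_{r,j}}-1)$. Dividing by $\eps^2$, passing to the limit and transforming in all variables, we get
\begin{equation}\label{second}
\partial_i^{M+1}\partial_j^{M+1}\sum_rt_rz^{\nu'_r}w_{r,i}(z_i)w_{r,j}(z_j)=0 .
\end{equation}

\smallskip
\emph{Step 4: the limit $V\to\infty$.} From now on, constants do not depend on $V$. Let $\xi$ be a Poisson variable of mean $V$, and let $C_k(\xi)=\partial_y^k\big(y^\xi e^{-V(y-1)}\big)|_{y=1}$. For $k\ge1$ these Charlier polynomials have mean zero and second moment $k!V^k$. Since $w_{r,i}^{(k)}(1)=\E[\Gamma_{r,i}C_k]$, we get
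\[
w_{r,i}^{(k)}(1)=O(V^{k/2})\qquad(k\ge1).
\]
Also $\sum_iw_{r,i}(1)=\E\Gamma_r=O(1)$, so \eqref{compat2} gives $d_r\cdot h^V(1)=O(1)$. Equations \eqref{compat2}--\eqref{second} are invariant under the shifts by $a\in\cT^\perp$ used in Step 2. We may thus assume that $h^V(1)\in\cT$. Then $h^V(1)$ and all $w_{r,i}(1)$ are bounded. Setting
\[
N_k=1+\max_{r,\,i,\,0\le k'\le k}|w_{r,i}^{(k')}(1)|,
\]
we have $N_k=O(V^{k/2})$ for each $k\ge0$.

Insert \eqref{compat2} into \eqref{first}. We find that $\sum_ih_i^VX_i-u$ is a fixed linear combination of the functions
\[
V^{-j}(z^{\nu'_r}-1)\,w_{r',l}^{(j)}(z_l),\qquad 1\le j\le M .
\]
Let $\cR_i\ne\emptyset$ and $k\ge1$. Set $z_l=1$ for $l\ne i$ and compare the coefficients of $(z_i-1)^{k+1}$. By \eqref{posdef}, $X_i^{[i]}$ has a simple zero at $1$, and each factor $z^{\nu'_r}-1$ vanishes at $\1$. Hence $|(h^V_i)^{(k)}(1)|$ is at most a constant times $N_{k-1}+\sum_{j=1}^MV^{-j}N_{k+j}$. By \eqref{compat2} the same bound holds for $N_k$. Since $N_0=O(1)$, induction on $k$ gives
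\[
N_k=O\Big(1+\sum_{j=1}^MV^{-j}N_{k+j}\Big).
\]
Thus, if $N_k=O(1+V^{k/2-\beta})$ for all $k$, the same holds with $\beta+\frac12$ in place of $\beta$. Starting from $\beta=0$, we conclude that $N_k=O(1)$ for every $k$.

Along a subsequence $V\to\infty$, every Taylor coefficient of every $h_i^V$ at $1$ converges. Let $h_i$ be the limiting formal series. By \eqref{compat2}, $w_{r,i}\to-d_{r,i}h_i$ coefficientwise. Equations \eqref{first} and \eqref{second} then become \eqref{two}.\qed

\begin{thebibliography}{99}
\bibitem{AC} D.~F. Anderson and S.~L. Cotter. Product-form stationary distributions for deficiency zero networks with non-mass action kinetics. \emph{Bull. Math. Biol.} 78, 2016.
\bibitem{ACGW} D.~F. Anderson, G. Craciun, M. Gopalkrishnan and C. Wiuf. Lyapunov functions, stationary distributions, and non-equilibrium potential for reaction networks. \emph{Bull. Math. Biol.} 77, 2015.
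\bibitem{ACK} D.~F. Anderson, G. Craciun and T.~G. Kurtz. Product-form stationary distributions for deficiency zero chemical reaction networks. \emph{Bull. Math. Biol.} 72, 2010.
\bibitem{CC} D. Cappelletti and G. Cuniberti. Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics. arXiv:2611.32819, 2026.
\bibitem{CW} D. Cappelletti and C. Wiuf. Product-form Poisson-like distributions and complex balanced reaction systems. \emph{SIAM J. Appl. Math.} 76, 2016.
\bibitem{Fein} M. Feinberg. Complex balancing in general kinetic systems. \emph{Arch. Rational Mech. Anal.} 49, 1972.
\bibitem{H} L. Hoessly. Stationary distributions via decomposition of stochastic reaction networks. arXiv:1910.02871, 2019.
\bibitem{HM} L. Hoessly and C. Mazza. Stationary distributions and condensation in autocatalytic CRN. arXiv:1809.07361, 2018.
\bibitem{Hong} H. Hong, J. Kim, M.~A. Al-Radhawi, E.~D. Sontag and J.~K. Kim. Derivation of stationary distributions of biochemical reaction networks via structure transformation. \emph{Commun. Biol.} 4, 2021.
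\bibitem{Horn} F. Horn. Necessary and sufficient conditions for complex balancing in chemical kinetics. \emph{Arch. Rational Mech. Anal.} 49, 1972.
\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25, 1993.
\bibitem{PH} B. Pascual-Escudero and L. Hoessly. An algebraic approach to product-form stationary distributions for some reaction networks. arXiv:2012.03227, 2020.
\bibitem{PDZ} S. Peng et al. Weakly reversible stochastic mass-action systems are positive recurrent. arXiv:2611.36789, 2026.
\end{thebibliography}
\end{document}
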